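\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\io}{\iota}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Eventual Smoothing for\\ First-Order Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Kmit concerns linear strictly hyperbolic systems on an interval with nonlinear, possibly nonlocal, boundary conditions. It says that solutions eventually become $C^m$, for each $m$, if chains of reflected characteristics have bounded lifetime. We give a short proof, based on an explicit correction of the unknowns which decouples the system up to a smoother error. Initial data may be continuous or contain derivatives of Dirac measures. The original theorem also asserts a converse. We show that the converse is false as stated and prove a corrected one.
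\end{abstract}

\section{Introduction}

Hyperbolic equations carry singularities along characteristics, so the solution of a Cauchy problem is in general no smoother than its data. On a bounded interval the picture can change, because a singularity may leave through the boundary and never return. This note is about the general theorem of Kmit~\cite{K11} describing that effect.

Let $\Pi=(0,1)\times(0,\infty)$ and $L_i=\pa_t+\la_i(x,t)\pa_x$, where
\begin{equation}\label{hyp}
\la_1<\dots<\la_k<0<\la_{k+1}<\dots<\la_n\quad\mbox{in }\overline\Pi .
\end{equation}
The characteristics of $L_i$, or \emph{$i$-characteristics}, enter through the side $x=y_i$ and leave through the side $x=x_i$. Thus $(y_i,x_i)=(1,0)$ for $i\le k$ and $(y_i,x_i)=(0,1)$ for $i>k$. The problem is
\begin{align}
L_iu_i+\sum_{j=1}^n a_{ij}(x,t)u_j&=g_i(x,t),\label{pde}\\
u_i(x,0)&=\vphi_i(x),\label{ic}\\
u_i(y_i,t)&=h_i(t,v(t)),\qquad v_j(t):=u_j(x_j,t),\label{bc}
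\end{align}
for $i\le n$. Throughout, \eqref{hyp} holds and $\la_i$, $a_{ij}$, $g_i$, $h_i(t,z)$ are $C^\infty$. A \emph{continuous solution} is a function $u\in C(\overline\Pi)^n$ that satisfies \eqref{ic} and \eqref{bc}, and satisfies the $i$-th equation of \eqref{pde} along each $i$-characteristic. It then satisfies \eqref{pde} in the sense of distributions. Put $\Pi_T=[0,1]\times[T,\infty)$.

\begin{defn}
We call $u$ \emph{smoothing} if for each $m\in\N$ it belongs to $C^m(\Pi_T)^n$ for some $T=T(m)$.
\end{defn}

The main result of \cite{K11} is Theorem~12 there, with Theorem~22 as its version for distributional data (we use the arXiv numbering). It has two halves. The first says that a condition $(\io)$ on reflected characteristics is sufficient for smoothing. We prove this half with no additional hypothesis (Theorems~\ref{main} and~\ref{delta}). The second says that a weaker condition $(\io\io)$ is necessary. \emph{This half is false as stated.} Section~\ref{ex} shows three independent ways in which it fails, and Theorem~\ref{main} contains a converse that excludes these three.

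The earlier results of Eltysheva~\cite{Elt} and of Lavrent'ev and Lyul'ko~\cite{LL} treat autonomous problems by the Laplace transform. The proof in \cite{K11} substitutes the integral equations into one another and changes variables in the resulting double integrals. The simplest form of that argument known to us is in \cite{K12}, where it is written out for classical boundary conditions. There, compositions of two integral or shift operators are shown to gain a derivative, by approximation and integration by parts, and the argument is repeated for each differentiated system. Kmit and Lyul'ko~\cite{KL18} obtain $C^1$-smoothing for linear reflections. Kmit and Recke~\cite{KR}, for periodic problems, organize the method into an abstract principle whose hypotheses concern the same compositions.

Our proof needs neither these compositions nor differentiated systems. The equations show at once that $\int_0^x b\,u_j\,d\xi$ has one more derivative than $u$ for any smooth $b$. Adding such primitives to $u_i$ removes the coupling (Lemma~\ref{dec}). What remains is a delay equation for $v$, which we substitute into itself. The same step serves for every $m$. If reflections are determined by $h$ alone, as for linear boundary conditions, this is the whole proof. In \cite{K11} they may also depend on the solution, and for that case we add a calculus lemma, used only to pass from $C^0$ to $C^1$ (Lemma~\ref{env}).

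Several ingredients have precedents. The factor $a_{ij}/(\la_i-\la_j)$ occurs in \cite{K12} and in Taylor's pseudodifferential decoupling~\cite{Tay}, of which Lemma~\ref{dec} is an elementary analogue. Comparison with the diagonal system is used in \cite{NRL}, and Volterra changes of unknowns are standard in backstepping~\cite{CHOS}. Lemma~\ref{env} adapts the usual proof of the Morse--Sard theorem~\cite[\S3]{Mil}. Section~\ref{dist} uses Lax's progressing waves~\cite{Lax}.

\section{Continuous initial data}

We call $\vphi\in C[0,1]^n$ \emph{compatible} if $\vphi_i(y_i)=h_i(0,\vphi_1(x_1),\dots,\vphi_n(x_n))$ for all $i$. The following result is used only to know that solutions exist.

\begin{theorem}[{\cite[Theorem 3.1]{K08}}]\label{exist}
Suppose that for each $T>0$ there are a constant $C$ and a polynomial $H$ in $|z|$, with coefficients in $C[0,T]$, such that
\begin{equation}\label{growth}
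|\nabla_zh(t,z)|\le C\,(\log\log H(t,|z|))^{1/4},\qquad 0\le t\le T .
\end{equation}
Then \eqref{pde}--\eqref{bc} has exactly one continuous solution for each compatible $\vphi$.
\end{theorem}

\begin{defn}[\cite{K11}]\label{refl}
The $j$-characteristic leaving at time $t$ \emph{reflects} to the $i$-characteristic entering at time $t$ if $\pa_{z_j}h_i(t,z)\ne0$ for some $z$ that differs from $v(t)$ at most in the $j$-th coordinate. An \emph{extension path} (EP) is a sequence of one or more characteristics, each reflecting to the next.
\end{defn}

The sufficient condition of \cite{K11} is the following.
\begin{itemize}
\item[$(\io)$] For every $T>0$ there is $T'>T$ such that every EP meeting the line $t=T$ stays in $\{t<T'\}$.
\end{itemize}
Time increases continuously along an EP, so no EP can then join $\{t\le T\}$ to $\{t\ge T'\}$. We keep the prime as notation for this bound. We write $(\io^*)$ for the stronger, solution-independent condition obtained by allowing every $z\in\R^n$ in Definition~\ref{refl}. The two coincide when $h$ is affine in $z$.

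Condition $(\io\io)$ of \cite{K11} asks for the bound in $(\io)$ only for EPs containing an $i$-characteristic through a point $(x,T)\in X_i^\circ$, $i\le n$. The set $X_i^\circ$ consists of the points reached from the initial axis by paths that follow characteristics, reflect, and may switch from family $j$ to family $l$ wherever $a_{lj}\ne0$. In our converse such switches are not allowed:
\begin{itemize}
\item[$(\io\io^\circ)$] The EPs starting on the initial axis all lie below one line $t=\mathrm{const}$.
\end{itemize}
The converse also needs two hypotheses.
\begin{itemize}
\item[(a)] For all $i,j,t$, the function $\pa_{z_j}h_i(t,\cdot)$ vanishes everywhere or nowhere.
\end{itemize}
Under (a), reflections do not depend on the solution, and each has the sign of $\pa_{z_j}h_i$. The \emph{sign} of a finite EP is the product of the signs of its reflections.
\begin{itemize}
\item[(b)] Any two EPs that start on the initial axis and end with the same characteristic have the same sign.
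\end{itemize}

\begin{theorem}\label{main}
The following hold for problem \eqref{pde}--\eqref{bc}.
\begin{itemize}
\item {\rm Sufficiency.} Every continuous solution for which $(\io)$ holds is smoothing.
\item {\rm Necessity.} Assume \eqref{growth}, {\rm(a)} and {\rm(b)}. If the solution is smoothing for every compatible $\vphi$, then $(\io\io^\circ)$ holds.
\end{itemize}
\end{theorem}

\begin{remark}
Hypothesis (a) is automatic when $h$ is affine in $z$. Hypothesis (b) holds if all $\pa_{z_j}h_i\ge0$, and also if each $h_i$ depends on at most one $z_j$.
\end{remark}

If $\la_i$ and $h$ do not depend on $t$, a shift in time shows that $(\io\io^\circ)$ implies $(\io)$. This gives an exact criterion.

\begin{corollary}
Let the $\la_i$ and $h$ be independent of $t$, and assume \eqref{growth}, {\rm(a)} and {\rm(b)}. Then all continuous solutions are smoothing if and only if $(\io)$ holds.
\end{corollary}

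Follow the $i$-characteristic backward from $(x,t)$ to its \emph{foot} $(\xi_i,t_i)$, which lies on the initial axis or on the side $x=y_i$. Put $E_i(x,t)=\exp(-\int_{t_i}^ta_{ii}\,d\tau)$, the integral being taken along this characteristic. Since $\la_i\ne0$, the functions $\xi_i,t_i,E_i$ are continuous, and they are smooth on either side of the characteristic through the corner $(y_i,0)$, up to that curve. Define $r_i$ by
\begin{equation}\label{rep}
u_i(x,t)=E_i(x,t)\,u_i(\xi_i,t_i)+r_i(x,t).
\end{equation}

\begin{lemma}\label{dec}
If a continuous solution $u$ belongs to $C^m(\Pi_T)^n$, where $m\ge0$, then $r_i$ is $C^{m+1}$ on the set $\{t_i>T\}$. Moreover, $r_i$ is always locally Lipschitz in $\overline\Pi$.
\end{lemma}

\begin{proof}
Let $b$ be smooth and $j\le n$. By \eqref{pde},
\[
\pa_t(bu_j)+\pa_x(\la_jbu_j)=f,\qquad f=\beta_0+\sum_l\beta_lu_l,
\]
with smooth $\beta_l$. Put
\[
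W=\int_0^x(bu_j)(\xi,t)\,d\xi-\int_T^t(\la_jbu_j)(0,\tau)\,d\tau .
\]
Integrating the conservation law over $[0,x]\times[T,t]$ (for $m=0$, mollify it first) gives
\begin{equation}\label{W}
\pa_xW=bu_j,\qquad \pa_tW=-\la_jbu_j+\int_0^xf\,d\xi .
\end{equation}
Both right-hand sides are $C^m$, so $W\in C^{m+1}(\Pi_T)$. The second integral in $W$ is $C^{m+1}$, hence so is the first. As $b$ and $j$ were arbitrary, $\int_0^xf\,d\xi$ is $C^{m+1}$ too.

For $j\ne i$ choose $b=a_{ij}/(\la_i-\la_j)$. Then \eqref{W} gives $L_iW=a_{ij}u_j+\int_0^xf\,d\xi$. Let $w_i$ be the sum of these functions $W$ over $j\ne i$. The coupling terms in \eqref{pde} cancel, and we obtain
\[
w_i\in C^{m+1}(\Pi_T),\qquad (L_i+a_{ii})(u_i+w_i)\in C^{m+1}(\Pi_T).
\]
Solve this scalar equation along the characteristic from the foot. We find that $r_i$ equals $E_iw_i(\xi_i,t_i)-w_i$ plus the integral along the characteristic of a $C^{m+1}$ function with a smooth weight. This proves the first assertion. The case $m=T=0$ gives the second.
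\end{proof}

The next lemma is just the chain rule if $z$ is differentiable. It is not needed under $(\io^*)$.

\begin{lemma}\label{env}
Let $J$ be an open interval, and let $F(t,z)$ and all its $z$-derivatives be $C^1$ on $J\times\R^d$. If $z:J\to\R^d$ is continuous and $\pa_zF(t,z(t))\equiv0$, then $\frac{d}{dt}F(t,z(t))=(\pa_tF)(t,z(t))$.
\end{lemma}

\begin{proof}
Fix $a<b$ in $J$ and $\eta>0$, and put
\[
G(t,z)=\pm\Bigl(F(t,z)-\int_a^t(\pa_tF)(s,z(s))\,ds\Bigr)-\eta t,\qquad \gamma(t)=G(t,z(t)).
\]
It suffices to prove $\gamma(b)\le\gamma(a)$ for both signs and let $\eta\to0$. Suppose that $\gamma(b)>\gamma(a)$. For each $c\in(\gamma(a),\gamma(b))$ take the first $t>a$ with $\gamma(t)=c$. The corresponding points $(t,z(t))$ form a set $S$ such that $G(S)$ is an interval and
\begin{equation}\label{star}
\begin{gathered}
\pa_zG=0\ \mbox{ and }\ \pa_tG<0\ \mbox{ on }S,\\
G(s,p)\le G(t,q)\ \mbox{ whenever }(s,p),(t,q)\in S,\ s\le t.
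\end{gathered}
\end{equation}
We show by induction on $d$ that \eqref{star} forces $G(S)$ to be a null set, for any $G$ of this regularity defined near $S$. We may split $S$ into countably many parts, and so assume that it lies in a compact box where $\pa_tG<0$.

Consider first the points of $S$ where all $z$-derivatives of $G$ of positive order vanish. For two such points with $s\le t$, Taylor's formula gives
\[
0\le G(t,q)-G(s,p)\le G(s,q)-G(s,p)\le C|q-p|^{d+1}.
\]
Cutting each $z$-edge of the box into $N$ equal parts, we cover the values of $G$ at these points by $N^d$ intervals of length $O(N^{-d-1})$. So these values form a null set. This also settles the case $d=0$.

At any other point of $S$, some $H=\pa_z^\alpha G$ with $|\alpha|\ge1$ vanishes while some $\pa_{z_l}H$ does not. There are countably many pairs $(\alpha,l)$; fix one, say with $l=1$. Locally $\{H=0\}$ is a graph $z_1=\psi(t,z')$. All $z'$-derivatives of $\psi$ are $C^1$, as one sees by differentiating $\pa_{z'}\psi=-\pa_{z'}H/\pa_{z_1}H$. Since $\pa_zG=0$ on $S$, the function $G(t,\psi(t,z'),z')$ inherits \eqref{star} on the projection of this part of $S$. The induction hypothesis applies to it.
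\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Sufficiency.} Let $u\in C^m(\Pi_T)^n$ with $T>0$; this is true for $m=0$. We show that $u$ is eventually $C^{m+1}$. Put $T_1=T'$ and $T_2=(T_1+1)'$. A single characteristic is an EP, so $t_i>T$ on $\Pi_{T_1}$. By \eqref{bc} and Lemma~\ref{dec},
\begin{equation}\label{u}
u_i=E_i\,h_i(t_i,v(t_i))+r_i\quad\mbox{on }\Pi_{T_1},\qquad r_i\in C^{m+1}(\Pi_{T_1}).
\end{equation}
At $x=x_i$ this is a delay system,
\begin{equation}\label{delay}
v_i(t)=e_i(t)\,h_i\bigl(s_i(t),v(s_i(t))\bigr)+r_i(x_i,t),\qquad t\ge T_1,
\end{equation}
with smooth functions $e_i=E_i(x_i,\cdot)$ and $s_i=t_i(x_i,\cdot)>T$.

Fix $i$ and $t_0>T_2$. Substitute \eqref{delay} into itself, expanding a term $v_j(\sigma(t))$ whenever $\sigma(t_0)>T_1$. The process ends, because the delays $t-s_j(t)$ have a positive lower bound on $[T_1,t_0]$. For $t$ near $t_0$ we get
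\[
v_i(t)=F(t,z(t)).
\]
Here $z(t)$ lists the unexpanded terms $v_j(\sigma(t))$, each occurrence being a separate variable. They satisfy $T<\sigma(t)<T_1+1$, so $z\in C^m$. The function $F$ is built from smooth functions and the $r_j(x_j,\cdot)$, so $F$ and all its $z$-derivatives are $C^{m+1}$.

The derivative of $F$ at $(t,z(t))$ in one of the variables $z$ is a product of factors $e_l\,\pa_{z_j}h_l(\tau,v(\tau))$, one for each substitution leading to that variable. If the product were nonzero, the corresponding characteristics would form an EP joining a time below $T_1+1$ to the time $t>T_2$. This contradicts $(\io)$. Hence $\pa_zF(t,z(t))=0$, and
\begin{equation}\label{der}
v_i'(t)=(\pa_tF)(t,z(t))
\end{equation}
by the chain rule if $m\ge1$, and by Lemma~\ref{env} if $m=0$. (Under $(\io^*)$ the same argument gives $\pa_zF\equiv0$, so simply $v_i(t)=F(t,0)$.) The right-hand side of \eqref{der} is $C^m$. Thus $v$ is $C^{m+1}$ for $t>T_2$, and \eqref{u} gives $u\in C^{m+1}(\Pi_{T_2'})^n$.

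\medskip
\emph{Necessity.} Let $\zeta_1,\zeta_2,\dots$ be the rationals in $(0,1)$. Take
\[
\vphi_i(x)=\sum_N2^{-N}|x-\zeta_N|^{1/2}+\ell_i(x),
\]
with affine $\ell_i$ chosen so that $\vphi_i(x_i)=0$ and $\vphi_i(y_i)=h_i(0,0)$. Then $\vphi$ is compatible. By dominated convergence,
\[
\lim_{x'\to x}\frac{\vphi_i(x')-\vphi_i(x)}{|x'-x|^{1/2}}=\mu(x),
\]
where $\mu(\zeta_N)=2^{-N}$ and $\mu=0$ elsewhere. For the corresponding solution consider
\[
\kappa_i(x,t)=\lim_{\eps\downarrow0}\eps^{-1/2}\bigl(u_i(x,t+\eps)-u_i(x,t)\bigr).
\]
In \eqref{rep}, the functions $E_i>0$ and $r_i$ are locally Lipschitz, and the foot moves with nonzero speed as $t$ increases. Therefore, with some $c=c_i(x,t)>0$,
\[
\kappa_i(x,t)=\begin{cases}
c\,\mu(\xi_i)&\mbox{if }\xi_i\ne y_i,\\
c\sum_j\pa_{z_j}h_i(t_i,v(t_i))\,\kappa_j(x_j,t_i)&\mbox{if }\xi_i=y_i,
\end{cases}
\]
provided the limits on the right exist. The recursion reaches the initial axis in finitely many steps, so all the limits exist.

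By (a), it expresses $\kappa_i(x,t)$ as a sum over the EPs that start at some $(\zeta_N,0)$ and end with the $i$-characteristic through $(x,t)$. Each term is nonzero and has the sign of its EP. By (b) the terms do not cancel. Thus $u$ fails to be $C^1$ all along every EP starting at a point $(\zeta_N,0)$.

If $(\io\io^\circ)$ fails, finite EPs from the initial axis reach arbitrarily large times. By (a), reflection is an open condition in $t$, so their starting points can be moved to nearby rationals. Hence $u$ is not smoothing.
\end{proof}

\section{Examples}\label{ex}

In each example below every continuous solution is smoothing, although $(\io\io)$ fails. We take $n=2$, $\la_1=-1$, $\la_2=1$ and $g=0$. Condition \eqref{growth} holds in all three.

\subsection{Cancellation between reflections}\label{cancel}
Let all $a_{ij}=0$ and $h_1=h_2=z_1-z_2$. For $t\ge1$ we have
\[
v_1(t)=v_2(t)=v_1(t-1)-v_2(t-1).
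\]
So the boundary inputs vanish for $t\ge1$, and $u=0$ for $t\ge2$. On the other hand, every characteristic reflects to both families. Every characteristic therefore lies on an unbounded EP from the initial axis, and $X_1^\circ=X_2^\circ=\overline\Pi$.

This disproves the necessity in \cite[Theorem 12]{K11} and the ``only if'' part of \cite[Corollary 14]{K11}. Here (a) holds and (b) fails. The system is not new: Kmit and Lyul'ko~\cite{KL21} use it to show that finite time stabilization need not be robust.

\subsection{A nonlinear boundary condition}
Let all $a_{ij}=0$, $h_1=0$ and $h_2=\chi(z_2)$, where $\chi\in C_c^\infty(2,3)$, $0\le\chi\le1$ and $\chi\not\equiv0$. For $t\ge1$ we have $v_2(t)=\chi(v_2(t-1))\in[0,1]$, so $u_2(0,t)=0$. Again $u=0$ for $t\ge2$. Yet every $2$-characteristic reflects to another one, because $\chi'\not\equiv0$. Paths do not branch here; it is (a) that fails.

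\subsection{Interior coupling}
Consider
\[
L_1u_1=0,\qquad L_2u_2=a(x)u_1,\qquad h_1=0,\qquad h_2=p(t)z_2 .
\]
Here $a\in C_c^\infty(0,1)$ with $a(1/8)\ne0$, and $p$ is smooth, zero for $t\le5/4$ and positive for $t>5/4$. Extend $\vphi_1$ by zero to $x>1$. Then $u_1=\vphi_1(x+t)$ and
\[
u_2(x,t)=(pv_2)(t-x)+\int_0^xa(\xi)\,\vphi_1(t-x+2\xi)\,d\xi,\qquad t\ge x .
\]
At $x=1$ the integral is a convolution with a test function, hence smooth for $t>1$. Proceeding in unit time steps, we see that $pv_2$ is smooth. The integral vanishes for $t\ge2$, so $u\in C^\infty(\Pi_2)^2$.

Now follow the $1$-characteristic from $(3/4,0)$ to $(1/8,5/8)$ and switch to the second family. This path leaves at time $3/2$ and then reflects forever, so $(\io\io)$ fails. Since (a) and (b) both hold, $(\io\io^\circ)$ cannot be replaced by $(\io\io)$ in Theorem~\ref{main}.

\section{Distributional initial data}\label{dist}

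As in \cite[Section 4]{K11}, let $h(t,z)=P(t)z+q(t,z)$, where $P=(p_{ij})$ and $q$ are smooth, and $q$ and $\nabla_zq$ are bounded on each set $[0,T]\times\R^n$. Let $\vphi=b_r+b_s$, where $b_r$ is continuous and compatible. The components of $b_s$ are finite linear combinations of distributions $\delta^{(l)}(x-x^*)$ with $l\ge0$ and $0<x^*<1$.

Fix $\rho\in C_c^\infty(\R)$ with $\int\rho=1$, and put $\rho_\eps(x)=\eps^{-1}\rho(x/\eps)$. For small $\eps$, let $u^\eps$ be the continuous solution with initial data $b_r+b_s*\rho_\eps$. The \emph{delta wave solution} is the limit of $u^\eps$ in $\mathcal D'(\Pi)$. We neither use nor reprove the existence of this limit. A distribution need not have boundary values $v(t)$, so we understand $(\io)$ as a condition on the $u^\eps$, with $T'$ independent of $\eps$. It holds, in particular, under $(\io^*)$.

\begin{theorem}\label{delta}
Under $(\io)$, every limit of $u^\eps$ in $\mathcal D'(\Pi)$ along a sequence $\eps\to0$ is smoothing.
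\end{theorem}

\begin{proof}
The proof of sufficiency in Theorem~\ref{main} is uniform in $\eps$. The times and the substitutions do not depend on $\eps$, and $F$ depends on $u^\eps$ only through the $r_i$. The formulas in Lemma~\ref{dec} bound these locally in $C^{m+1}$ by local $C^m$ norms of $u^\eps$. So \eqref{der} and \eqref{u} turn uniform local $C^m$ bounds into uniform local $C^{m+1}$ bounds at later times. By the Arzel\`a--Ascoli theorem, it remains to bound $u^\eps$ uniformly on compact subsets of some $\Pi_{T_0}$.

Let $\mathcal L$ be the operator on the left of \eqref{pde}. By the \emph{data} of a function $U$ we mean
\[
\mathcal LU,\qquad U(\cdot,0),\qquad U_i(y_i,\cdot)-\sum_jp_{ij}U_j(x_j,\cdot)\quad(i\le n).
\]
Integration along characteristics over short time intervals gives the usual estimate: on $[0,1]\times[0,T]$, a continuous $U$ is bounded by a constant times the supremum of its data.

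Put $\theta_l=\rho_\eps^{(l)}$ for $l\ge0$ and $\theta_{-1}(s)=\int_{-\infty}^s\rho_\eps$. A \emph{wave of order $l$} is a function $f\theta_l(\phi)$ with $f$ and $\phi$ smooth and independent of $\eps$. We require that, for some $i$, the vector $f$ is supported in a compact tube of $i$-characteristics avoiding the corners, and that $L_i\phi=0$ and $\pa_x\phi\ne0$ near the tube. \emph{Data of order $l$} are finite sums of such waves and of their traces on the sides of $\Pi$. Data of order $-1$ are bounded uniformly in $\eps$.

We claim that data of order $l\ge0$ agree, up to data of order $l-1$, with the data of a finite sum of waves. Given $f\theta_l(\phi)$, solve $(L_i+a_{ii})\alpha=f_i$ in the tube, and put
\[
Z_i=\alpha\,\theta_l(\phi),\qquad
Z_j=\frac{f_j-a_{ji}\alpha}{(\la_j-\la_i)\pa_x\phi}\,\theta_{l-1}(\phi)\quad(j\ne i).
\]
Then $\mathcal LZ-f\theta_l(\phi)$ has order $l-1$. Taking $\alpha=0$ at the foot of the tube accounts for an interior term. Taking $f=0$ and prescribing $\alpha$ and $\phi$ at the foot accounts for an initial or boundary term in the $i$-th component.

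The only errors of order $l$ are the boundary terms $-p_{ji}\alpha\,\theta_l(\phi)$ at the top of the tube. Cancel them in the same way, and continue. Each round multiplies the amplitude by a coefficient $p_{ji}$. As $q$ is bounded, $p_{ji}(t)\ne0$ implies a reflection in the sense of Definition~\ref{refl}. A nonzero amplitude is therefore carried by an EP starting in the first tube. By $(\io)$ such EPs stay below a fixed time, so they have boundedly many pieces. The process stops, and the claim follows.

Apply the claim to $b_s*\rho_\eps$, descending from the highest order to $l=0$. We get a finite sum of waves $Z^\eps$, vanishing for $t\ge T_0$ with $T_0$ independent of $\eps$. Its data differ from $(0,b_s*\rho_\eps,0)$ by uniformly bounded terms. Since $q$ is bounded, the data of $u^\eps-Z^\eps$ are uniformly bounded on bounded time intervals. Hence so is $u^\eps-Z^\eps$, which equals $u^\eps$ on $\Pi_{T_0}$.
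\end{proof}

\begin{remark}
In the example of Section~\ref{cancel}, every $u^\eps$ vanishes for $t\ge2$. So the necessity in \cite[Theorem 22]{K11} is false as well. The data of this section include the case $b_s=0$. Thus, if all of them give smoothing solutions and (a) and (b) hold, Theorem~\ref{main} again yields $(\io\io^\circ)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CHOS} J.-M. Coron, L. Hu, G. Olive, P. Shang, Boundary stabilization in finite time of one-dimensional linear hyperbolic balance laws with coefficients depending on time and space, arXiv:2004.12594.

\bibitem{Elt} N. A. Eltysheva, On qualitative properties of solutions to some hyperbolic systems on the plane, Mat. Sb. 135 (1988), 186--209.

\bibitem{K08} I. Kmit, Classical solvability of nonlinear initial-boundary problems for first-order hyperbolic systems, Int. J. Dyn. Syst. Differ. Equ. 1 (2008), 191--195.

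\bibitem{K11} I. Kmit, Smoothing solutions to initial-boundary problems for first-order hyperbolic systems, Appl. Anal. 90 (2011), 1609--1634; arXiv:0908.2189.

\bibitem{K12} I. Kmit, Smoothing effect and Fredholm property for first-order hyperbolic PDEs, arXiv:1202.6282.

\bibitem{KL18} I. Kmit, N. Lyul'ko, Perturbations of superstable linear hyperbolic systems, arXiv:1605.04703.

\bibitem{KL21} I. Kmit, N. Lyul'ko, Finite time stabilization of nonautonomous first order hyperbolic systems, arXiv:2006.05105.

\bibitem{KR} I. Kmit, L. Recke, Higher regularity of time-periodic solutions to nonautonomous hyperbolic problems: away from resonances, arXiv:2608.30658.

\bibitem{LL} M. M. Lavrent'ev Jr., N. A. Lyul'ko, Increasing smoothness of solutions to some hyperbolic problems, Siberian Math. J. 38 (1997), 92--105.

\bibitem{Lax} P. D. Lax, Asymptotic solutions of oscillatory initial value problems, Duke Math. J. 24 (1957), 627--646.

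\bibitem{Mil} J. Milnor, \emph{Topology from the Differentiable Viewpoint}, University Press of Virginia, 1965.

\bibitem{NRL} A. F. Neves, H. S. Ribeiro, O. Lopes, On the spectrum of evolution operators generated by hyperbolic systems, J. Funct. Anal. 67 (1986), 320--344.

\bibitem{Tay} M. E. Taylor, Reflection of singularities of solutions to systems of differential equations, Comm. Pure Appl. Math. 28 (1975), 457--478.

\end{thebibliography}

\end{document}
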